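\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exm}[Thm]{Example}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\A}{\mathbf{A}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\USO}{\mathrm{USO}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\Lab}{\operatorname{Lab}}

\begin{document}

\title[Zero-one laws for rare truth-values]{Zero-one laws for rare truth-values and a power law for product logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the value of a many-valued sentence on a random model of size $n$ when some truth-values are polynomially rare. For every compact algebra of truth-values we prove a zero-one law for distributions that vary with $n$, under an arithmetical condition on their large deviation rate which is sharp for \L ukasiewicz logic. This law contains those of Fagin, of Shelah and Spencer, and of Badia, Caicedo and Noguera. It also gives an asymptotic law for product logic, where the ordinary zero-one law fails: under the uniform measure, every sentence either vanishes or has value $n^{-\alpha+o(1)}$ for a deterministic $\alpha$. We determine exactly which exponents occur, in terms of second-order logic with unary functions. In particular, some sentence has value $n^{-\pi+o(1)}$. Approximating the exponent is PSPACE-complete, and it is undecidable whether it is zero.
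\end{abstract}

\maketitle

\section{Introduction}

What does a sentence say about a large finite structure chosen at random? If the atomic facts are decided by independent tosses of a fixed coin, then every classical first-order sentence is almost surely true or almost surely false, by the zero-one law of Glebski\u{\i} et al.~\cite{gle} and Fagin~\cite{fag}. The reason is that every tuple has every conceivable one-point extension. This reason disappears when atomic facts are rare. Shelah and Spencer~\cite{ss} proved that the random graph with edge probability $n^{-\alpha}$, $0<\alpha<1$, nevertheless obeys the zero-one law if $\alpha$ is irrational, while for rational $\alpha$ the probabilities need not even converge. Baldwin and Shelah~\cite{bs} later identified the almost sure theory as that of a generic structure in the sense of Hrushovski~\cite{hru}.

For a many-valued logic there are three corresponding questions, formulated by Badia, Caicedo and Noguera~\cite{bcn}. Is there an asymptotic law? Which values arise in the limit? How hard is it to compute them? They proved zero-one laws for all finite lattice algebras and for infinitely valued \L ukasiewicz logic, with a distribution of truth-values that does not depend on $n$. Related laws are known for finite metric spaces~\cite{ghk}, for semiring semantics~\cite{gra}, and for real-valued logics with aggregation~\cite{abl,kop}. Benedikt and Zhukovskii~\cite{bz} extended the Shelah--Spencer law to real-valued terms with aggregation. In their theorem the atoms are still two-valued and $\alpha$ is still irrational.

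In this paper we allow a continuum of truth-values, each with its own degree of rarity. This situation arises even for a fixed distribution once the logic can divide, as product logic~\cite{haj} can. Among $n^k$ uniform truth-values there are values of every order of magnitude down to $n^{-k}$, and the product implication compares them. Our main results are the following.
\begin{itemize}
\item A zero-one law holds for every compact algebra of truth-values and all distributions whose large deviation rates are \emph{non-resonant} (Theorem~\ref{main}). For \L ukasiewicz logic this condition cannot be weakened (Theorem~\ref{sharp}). For two truth-values it is the irrationality condition of Shelah and Spencer, whereas every convex rate on $[0,1]$ satisfies it.
\item Under the uniform measure, every sentence of product logic either vanishes or has value $n^{-\alpha+o(1)}$, where $\alpha$ depends only on the sentence (Theorem~\ref{power}).
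\item A number $\alpha\in[0,1]$ is such an exponent if and only if second-order logic with unary functions can count $\alpha N$ out of $N$ elements with bounded error (Theorem~\ref{values}). Hence all non-negative reals computable in polynomial time occur, although the language has no truth-constants other than $0$ and $1$.
\item Approximating the exponent is PSPACE-complete, and deciding whether it is positive is $\Sigma^0_1$-complete (Theorem~\ref{complexity}).
\end{itemize}
Thus all three questions are answered for product logic. The third result contrasts with the two-valued case, where no first-order sentence has a threshold at an irrational power of $n$.

Several of our tools are borrowed. Predimensions and closed sets come from~\cite{hru,bs}, the counting estimates are weighted forms of those in~\cite{ss,spe}, and we measure sets in an ultraproduct by the coarse dimension of~\cite{hru2}. Coding second-order quantifiers by single elements is familiar from the non-convergence proof in~\cite{ss}. Two further ideas drive the paper. First, a continuous sentence cannot distinguish a configuration at its threshold from a slightly cheaper one, and this removes the need for irrationality. Second, a sentence can still detect an arbitrary structure of size $N$ through a change of order $1/N$ in its value, and these small effects suffice to locate a real number exactly.

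The paper is organized as follows. In \S\ref{s:setting} we fix the setting and state the general zero-one law, and in \S\ref{s:law} we prove it and its converse. In \S\ref{s:product} we derive the power law for product logic. In \S\ref{s:values} we describe the set of exponents and the complexity of computing them. Some open questions are collected in \S\ref{s:final}.

\section{Many-valued logics and their random models}\label{s:setting}

A \emph{lattice algebra} $\A=\langle A,\wedge,\vee,\ldots\rangle$ is a lattice with possibly further operations. We call it \emph{compact} if $A$ is a compact metric space, the operations are continuous, and $\inf$ and $\sup$ are defined and continuous on the space of non-empty closed subsets of $A$ with the Hausdorff metric (compare~\cite{ck}). Finite lattice algebras are compact. So is a compact interval with $\min$, $\max$ and any continuous operations, which covers \L ukasiewicz logic and continuous logic.

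Vocabularies $\tau$ are finite, non-empty and relational, with positive arities. An \emph{atom over} a set $X$ is an expression $R(\bar a)$, where $R\in\tau$ and $\bar a$ is a tuple from $X$, possibly with repetitions. A \emph{model} $\M$ assigns a value in $A$ to each atom over its domain $M$. Subsets of $M$, including the empty one, are regarded as submodels, and \emph{embeddings} are injections that preserve the values of atoms. Formulas are built from relation symbols and crisp identity by the operations of $\A$ and the quantifiers $\forall$ and $\exists$, read as $\inf$ and $\sup$. The value of $\varphi$ at $\bar a$ is written $\|\varphi\|^{\M}(\bar a)$.

Suppose that a Borel probability measure $p_{R,n}$ on $A$ is given for each $R\in\tau$ and each $n$. The \emph{random model} on $[n]=\{1,\ldots,n\}$ gives independent values to the atoms, those of $R$ having distribution $p_{R,n}$. We write $\mu_n$ for the resulting probability measure.

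\begin{Def}
A lower semicontinuous function $I\colon A\to[0,\infty]$ is the \emph{rate} of a sequence $(p_n)$ if, for all open $U$ and closed $F$,
\[
\liminf_n \log_n p_n(U)\ge-\inf_U I,\qquad \limsup_n \log_n p_n(F)\le-\inf_F I .
\]
A \emph{critical number} of $I$ is a finite value $I(a)$ such that $I\ge I(a)$ on a neighbourhood of $a$. A family of rates is \emph{resonant} if some finite sum of their critical numbers, with repetitions allowed, is a positive integer.
\end{Def}

The displayed condition is the large deviation principle at speed $\log n$~\cite{dz}. Informally, values near $a$ have probability about $n^{-I(a)}$.

\begin{Thm}\label{main}
Let $\A$ be a compact lattice algebra, let $(p_{R,n})_n$ have rate $I_R$ for each $R\in\tau$, and suppose that $(I_R)_{R\in\tau}$ is not resonant. Then for every sentence $\varphi$ there is $a\in A$, depending only on $\varphi$ and the rates, such that
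\[
\lim_n\mu_n(\|\varphi\|\in V)=1\quad\text{for every open set $V$ containing $a$.}
\]
\end{Thm}

\begin{Exm}
A distribution that does not depend on $n$ has rate $0$ on its support and $\infty$ elsewhere. Its only critical number is $0$. We recover Fagin's law and the laws of~\cite{bcn} for finitely valued logics and for \L ukasiewicz logic.
\end{Exm}

\begin{Exm}
If $A=\{0,1\}$ and $p_n(1)=n^{-\alpha+o(1)}$ with $\alpha>0$, the critical numbers are $0$ and $\alpha$, so resonance means that $\alpha$ is rational. When $1-(1-p_n(1))^2=n^{-\alpha}$, the formula $x\ne y\wedge(R(x,y)\vee R(y,x))$ defines the random graph $G(n,n^{-\alpha})$. We recover the Shelah--Spencer law.
\end{Exm}

\begin{Exm}\label{ex:tilt}
The density on $[0,1]$ proportional to $n^{-\alpha t}$ has rate $I(t)=\alpha t$, whose only critical number is $0$. So \L ukasiewicz logic has a zero-one law for \emph{every} $\alpha>0$. Likewise, standard Gaussian values divided by $\sqrt{2\log n}$ have the non-resonant rate $t^2$ on $[-\infty,\infty]$.
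\end{Exm}

\begin{Rmk}
Every critical number is the infimum of $I$ on a member of a countable base, so there are only countably many. Hence, for any rate $I$, the multiple $sI$ is non-resonant for all but countably many $s>0$.
\end{Rmk}

\section{The zero-one law for varying distributions}\label{s:law}

We fix $\A$, $\tau$ and the rates $I_R$, together with a countable base of open subsets of $A$. If $e$ is an atom with relation symbol $R$, we write $I_e$ for $I_R$.

\subsection{Counting extensions}

A \emph{pattern} $P$ consists of disjoint lists $\bar x$ and $\bar y\neq\emptyset$ of distinct variables and, for each atom $e$ over $\bar x\bar y$ that contains a variable of $\bar y$, a basic open set $U_e$ and a rational number $c_e\ge0$. The variables $\bar x$ are its \emph{roots}. There are countably many patterns. In a finite model, $\bar b$ \emph{realizes $P$ over $\bar a$} if the entries of $\bar a\bar b$ are distinct and each $e(\bar a,\bar b)$ has its value in $U_e$. For $Y\subseteq\bar y$ put
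\[
\delta_P(Y)=|Y|-\sum_{e\text{ over }\bar x\cup Y}c_e,\qquad
\theta_P=\max_{Y\subseteq\bar y}\bigl(\delta_P(\bar y)-\delta_P(Y)\bigr),
\]
where the sum runs over atoms of the pattern. We call $P$ an \emph{upper} pattern if $c_e\le I_e$ on the closure of $U_e$ for all $e$. We call it a \emph{lower} pattern if $c_e\ge\inf_{U_e}I_e$ for all $e$ and $\delta_P(Y)>0$ for all non-empty $Y\subseteq\bar y$. The probability $p_e$ that an instance of $e$ has its value in $U_e$ is at most $n^{-c_e+o(1)}$ for an upper pattern, and at least $n^{-c_e-o(1)}$ for a lower one.

\begin{Lem}\label{count}
Let $P$ be a pattern and $\gamma>0$. With probability tending to $1$, the following hold for all tuples $\bar a$ of $|\bar x|$ distinct elements.
\begin{enumerate}
\item If $P$ is upper, has no roots and $\delta_P(\bar y)<0$, then $P$ has no realization.
\item If $P$ is upper, it has at most $n^{\theta_P+\gamma}$ realizations over $\bar a$.
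\item If $P$ is lower, it has at least $n^{\delta_P(\bar y)-\gamma}$ realizations over $\bar a$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $k=|\bar y|$. In (1) the expected number of realizations is at most $n^{\delta_P(\bar y)+o(1)}$, which tends to $0$.

For (2), fix $\bar a$ and let $T$ be the number of realizations. Expand $\mathbb E\,T^s$ as a sum over sequences of $s$ tuples. Given the earlier tuples, classify the next one by the set $Y$ of variables that it sends to elements already used. For each $Y$ there are at most $(sk)^kn^{k-|Y|}$ choices. The atoms of $P$ that are not over $\bar x\cup Y$ become distinct atoms of the model that have not been examined before. So each tuple contributes a factor of at most $n^{\theta_P+o(1)}$, and $\mathbb E\,T^s\le n^{s\theta_P+o(1)}$. By Markov's inequality, $\mu_n(T>n^{\theta_P+\gamma})\le n^{-s\gamma+o(1)}$. Choose $s$ with $s\gamma>|\bar x|$ and sum over $\bar a$.

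For (3), fix $\bar a$ and disjoint sets $V_y$, $y\in\bar y$, of size $m=\lfloor(n-|\bar x|)/k\rfloor$ that avoid $\bar a$. Let $T$ count the realizations that send each $y$ into $V_y$. An atom of the model is now an instance of at most one atom $e$ of $P$, so $T$ is a sum of products of independent indicators. Janson's inequality~\cite[Thm.~2.14]{jlr} gives
\[
\mu_n(T\le\lambda/2)\le\exp(-\lambda^2/8\bar\Delta).
\]
Here $\lambda=\mathbb E\,T$, and $\bar\Delta$ is the expected number of ordered pairs of counted realizations, possibly equal, that share an atom. Put $\lambda_Y=m^{|Y|}\prod_{e\text{ over }\bar x\cup Y}p_e\ge n^{\delta_P(Y)-o(1)}$, so that $\lambda=\lambda_{\bar y}$. Classifying pairs by the set on which they agree, we get $\bar\Delta\le\lambda^2\sum_{Y\ne\emptyset}\lambda_Y^{-1}$. Hence the displayed probability is eventually at most $\exp(-n^\beta)$ for some $\beta>0$, and we may sum over $\bar a$.
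\end{proof}

\subsection{Predimension and limit models}

The \emph{cost} $c(e)$ of an atom in a model is the image of its value under $I_e$. For finite $X$, and for finite $Y$ disjoint from an arbitrary subset $B$, put
\[
\delta(X)=|X|-\sum_{e\text{ over }X}c(e),\qquad
\delta(Y/B)=|Y|-\sum_{\substack{e\text{ over }B\cup Y\\ e\text{ not over }B}}c(e).
\]
Then $\delta(Y/B)$ is non-increasing in $B$ and is the infimum of $\delta(Y/X)$ over finite $X\subseteq B$. For finite $B$ we have $\delta(B\cup Y)=\delta(B)+\delta(Y/B)$.

A model $C$ is \emph{admissible} if $\delta(X)\ge0$ for all finite $X\subseteq C$. A subset $B$ is \emph{closed} in $C$ if $\delta(Y/B)\ge0$ for all finite $Y\subseteq C\setminus B$. For a finite subset $X$ of an admissible model $C$ let
\[
d_C(X)=\inf\{\delta(Z):X\subseteq Z\subseteq C,\ Z\text{ finite}\},
\]
and call $X$ \emph{$\eps$-minimal} in $C$ if $\delta(X)\le d_C(X)+\eps$.

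\begin{Lem}\label{basic}
A model with an admissible closed subset is admissible. Moreover, the following hold in every admissible model $C$.
\begin{enumerate}
\item If $B$ is closed, then $d_B(X)=d_C(X)$ for finite $X\subseteq B$.
\item For $\eps>0$, every finite set is contained in an $\eps$-minimal one.
\item If $D$ is $\eps$-minimal and $W\subseteq D$, then $d_C(W)\ge d_D(W)-\eps$.
\item Suppose that, for each $\eps>0$, every finite subset of $B$ is contained in a subset of $B$ that is $\eps$-minimal in $C$. Then $B$ is closed.
\item Every countable set is contained in a countable closed set.
\end{enumerate}
\end{Lem}

\begin{proof}
For any $B$ and finite $Z$ we have $\delta(Z)\ge\delta(Z\cap B)+\delta((Z\setminus B)/B)$. The last term is non-negative if $B$ is closed, and at least $-\eps$ if $B$ is $\eps$-minimal. This gives the first assertion, (1) and (3). For (2), take $Z\supseteq X$ with $\delta(Z)\le d_C(X)+\eps$ and note that $d_C(X)\le d_C(Z)$. For (4), let $Y$ be finite and disjoint from $B$, and let $X\subseteq B$ be finite. If $X\subseteq Z\subseteq B$ and $Z$ is $\eps$-minimal, then $\delta(Y/X)\ge\delta(Y/Z)\ge-\eps$. For (5), use (2) to build an increasing chain that covers the given set and whose $i$th member is $1/i$-minimal, and apply (4) to its union.
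\end{proof}

A sequence $(\M_j)$ of finite models of sizes $n_j\to\infty$ is \emph{typical} if, for each pattern and each rational $\gamma>0$, the conclusions of Lemma~\ref{count} hold in $\M_j$ for all large $j$. This notion depends only on the rates. A \emph{limit model} $\M$ is the ultraproduct of a typical sequence by a non-principal ultrafilter $\mathcal U$, where the value of an atom is the $\mathcal U$-limit of its values in the factors. For every formula,
\begin{equation}\label{los}
\|\varphi\|^{\M}(\bar a)=\lim_{\mathcal U}\|\varphi\|^{\M_j}(\bar a_j).
\end{equation}
This follows by induction. At a quantifier one uses that, for non-empty finite sets $K_j\subseteq A$, the set of all $\lim_{\mathcal U}v_j$ with $v_j\in K_j$ is the Hausdorff $\mathcal U$-limit of the $K_j$.

A set $S\subseteq M^k$ is \emph{internal} if it is an ultraproduct of sets $S_j\subseteq M_j^k$. Its \emph{dimension} is $\dim S=\lim_{\mathcal U}\log_{n_j}|S_j|$, with $\dim\emptyset=-\infty$. Projections do not increase dimension, and the dimension of a finite union is the largest dimension of its members. We use the usual \emph{saturation} of ultraproducts: countably many internal conditions, each on finitely many of countably many unknowns, have a common solution if any finitely many of them do.

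An \emph{internal realization} of a pattern over $\bar a$ is a member of the ultraproduct of its sets of realizations over the $\bar a_j$. Upper patterns are related to costs in two ways. On an internal realization of an upper pattern we have $c(e)\ge c_e$. Conversely, let $\bar a\bar b$ be distinct elements of $M$, and choose non-negative rationals $c_e$ such that $c_e<c(e)$ or $c_e=0$. By lower semicontinuity, $\bar b$ is an internal realization over $\bar a$ of an upper pattern with these numbers $c_e$. We refer to this as \emph{approximating the costs from below}.

\begin{Lem}\label{adm}
Every limit model $\M$ is admissible. For each $k\ge1$ and real $t$, the tuples in $M^k$ whose set of entries $W$ satisfies $d_M(W)\ge t$ form a countable intersection of internal sets.
\end{Lem}

\begin{proof}
If $\delta(Z)<0$, approximating the costs over $Z$ from below contradicts Lemma~\ref{count}(1). Similarly, $d_M(W)<t$ if and only if $W$ is contained in an internal realization of an upper pattern without roots such that $\delta_P(\bar y)<t$. For each pattern this is an internal condition.
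\end{proof}

\subsection{Extension properties}

In this subsection the rates are non-resonant and $\M$ is a limit model. Non-resonance is used only in the first half of the next proof.

\begin{Lem}\label{finext}
Let $X\subseteq M$ be finite, and let $D$ be a finite model in which $X$ is a closed submodel. Then there is an embedding $f\colon D\to\M$, fixing $X$ pointwise, such that
\[
d_M(f(D))\ge d_M(X)+\delta(D)-\delta(X).
\]
\end{Lem}

\begin{proof}
We may assume that $k=|D\setminus X|\ge1$. Put $\theta=\delta(D)-\delta(X)\ge0$. Call an atom over $D$ \emph{new} if it is not over $X$. New atoms have finite cost, since $X$ is closed in $D$.

Choose a basic neighbourhood $U_e$ of the value of each new atom $e$, and put $c^*_e=\inf_{U_e}I_e$. Then $c_e^*\le c(e)$, and equality implies that $c(e)$ is a critical number. For non-empty $Y\subseteq D\setminus X$ we have
\[
|Y|-\sum_{e\text{ new, over }X\cup Y}c^*_e\ \ge\ \delta(Y/X)\ \ge\ 0 .
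\]
If both inequalities were equalities, $|Y|$ would be a sum of critical numbers. So the left side is positive, and any rationals $c_e\ge c^*_e$ close enough to $c_e^*$ define a lower pattern. Its set $S\subseteq M^k$ of internal realizations over $X$ does not depend on the $c_e$. Letting $c_e$ tend to $c^*_e$ in Lemma~\ref{count}(3), we obtain $\dim S\ge\theta$. Now let the neighbourhoods $U_e$ decrease, with diameters tending to $0$. This produces internal sets $S_1\supseteq S_2\supseteq\cdots$ of dimension at least $\theta$, and every tuple in their intersection defines an embedding of $D$ over $X$.

Let $\mathcal H$ consist of the projections to the first $k$ coordinates of the sets of internal realizations over $X$ of upper patterns $P$ with $|\bar y|\ge k$ and $\theta_P<\theta$. This family is countable, and its members have dimension less than $\theta$ by Lemma~\ref{count}(2). So no $S_i$ is covered by finitely many of them. By saturation there is a tuple $\bar b$ that lies in every $S_i$ and in no member of $\mathcal H$.

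Suppose that some finite $Z\supseteq X\cup\bar b$ has $\delta(Z)<d_M(X)+\theta$. Whenever $X\subseteq Z'\subseteq Z$, we have
\[
\delta(Z)-\delta(Z')\le\delta(Z)-d_M(X)<\theta .
\]
List $Z\setminus X$ beginning with $\bar b$. Approximating the costs from below, we find that this list internally realizes over $X$ an upper pattern with $\theta_P<\theta$. This contradicts the choice of $\bar b$.
\end{proof}

\begin{Lem}\label{ext}
Let $B$ be a countable closed subset of $\M$, and let $C$ be a countable model in which $B$ is a closed submodel. Then there is an embedding of $C$ onto a closed subset of $\M$ that fixes $B$ pointwise.
\end{Lem}

\begin{proof}
The model $C$ is admissible by Lemma~\ref{basic}. We seek an embedding $f$ over $B$ such that
\begin{equation}\label{want}
d_M(f(W))\ge d_C(W)-1/i\quad\text{for all $i\ge1$ and all finite non-empty $W\subseteq C$.}
\end{equation}
Such an $f$ sends $\eps$-minimal subsets of $C$ to $\eps$-minimal subsets of $M$, so its image is closed by Lemma~\ref{basic}(2) and (4).

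By Lemma~\ref{adm}, our requirements amount to countably many internal conditions on the unknowns $f(c)$, $c\in C\setminus B$. Take finitely many of them. They concern a finite set $Z\subseteq C$, and we may choose $\eps>0$ below all the numbers $1/i$ involved. Choose $X$ with $Z\cap B\subseteq X\subseteq B$ that is $\eps$-minimal in $B$, and hence in $M$. Then $X$ is closed in $D=X\cup Z$, because $\delta(Y/X)\ge\delta(Y/B)\ge0$ for $Y\subseteq D\setminus X$. Lemma~\ref{finext} gives an embedding $f$ of $D$ over $X$ with $d_M(f(D))\ge\delta(D)-\eps$. So $f(D)$ is $\eps$-minimal, and Lemma~\ref{basic}(3) gives
\[
d_M(f(W))\ge d_D(W)-\eps\ge d_C(W)-\eps\qquad(W\subseteq D).
\]
Thus the chosen conditions have a solution. Saturation yields an embedding that satisfies \eqref{want}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\M$ and $\M'$ be limit models. We claim that every isomorphism $f\colon B\to B'$ between countable closed subsets of $\M$ and $\M'$ preserves the values of all formulas. We argue by induction on the formula, where only the quantifiers need attention. Let $\bar a$ be in $B$ and $b\in M$. Choose a countable closed $C\supseteq B\cup\{b\}$. By Lemma~\ref{ext}, $f$ extends to an isomorphism of $C$ onto a closed subset of $\M'$. By the induction hypothesis, $\|\psi\|^{\M}(\bar a,b)=\|\psi\|^{\M'}(f\bar a,fb)$. By symmetry, $\psi(\bar a,\cdot)$ and $\psi(f\bar a,\cdot)$ have the same set of values, and the claim follows.

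The empty set is closed, so the sentence $\varphi$ has the same value $a$ in all limit models. These exist by Lemma~\ref{count}. Suppose that $V\ni a$ is open and that $\mu_n(\|\varphi\|\notin V)$ does not tend to $0$. Typicality imposes countably many conditions, each of probability tending to $1$. So we can choose a typical sequence with $\|\varphi\|^{\M_j}\notin V$ for all $j$. By \eqref{los}, its limit models give $\varphi$ a value outside $V$, a contradiction.
\end{proof}

\subsection{Resonant rates}

\begin{Thm}\label{sharp}
Let $I$ be the rate of some sequence of distributions on $[0,1]$. The following are equivalent.
\begin{enumerate}
\item $I$ is not resonant.
\item For every vocabulary and all distributions with rate $I$, the value of each sentence of \L ukasiewicz logic converges in probability to a constant.
\item For every vocabulary and all distributions with rate $I$, the value of each such sentence converges in distribution.
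\end{enumerate}
\end{Thm}

\begin{proof}
By Theorem~\ref{main}, it remains to show that (3) fails when $I$ is resonant. Let $\lambda_1+\cdots+\lambda_m=k$ be a positive integer, where $\lambda_i=I(a_i)>0$ and $I\ge\lambda_i$ on a closed neighbourhood $F_i$ of $a_i$. Let $(q_n)$ have rate $I$. By compactness there is $a_0$ with $I(a_0)=0$, and it lies in no $F_i$. Since $q_n(F_i)\le n^{-\lambda_i+o(1)}$, there are $t_n=n^{-o(1)}$ in $(0,1)$ such that $t_nn^{\lambda_i}q_n(F_i)\to0$ for all $i$. Put $s_{i,n}=n^{-\lambda_i}\log n$, write $\mathbf 1_a$ for the point mass at $a$, and for large $n$ define
\[
p_n=\begin{cases}
t_nq_n+(1-t_n)\mathbf 1_{a_0}&\text{if $n$ is odd,}\\
(1-\sum_is_{i,n})\,q_n+\sum_is_{i,n}\mathbf 1_{a_i}&\text{if $n$ is even.}
\end{cases}
\]
This sequence also has rate $I$. By McNaughton's theorem~\cite{mcn}, the \L ukasiewicz terms define exactly the continuous piecewise affine maps $[0,1]^l\to[0,1]$ with integer coefficients. So there are terms $f_i$ with $f_i(a_i)=1$ that vanish outside $F_i$. Take $k$-ary predicates $R_1,\ldots,R_m$, all with distribution $p_n$, and let
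\[
\varphi=\exists x_1\ldots\exists x_k\bigwedge_{i\le m}f_i(R_i(x_1,\ldots,x_k)).
\]
For odd $n$ we have $\mu_n(\|\varphi\|>0)\le n^k\prod_ip_n(F_i)\to0$. For even $n$, each of the $n^k$ tuples gives the conjunction the value $1$ independently, with probability at least $n^{-k}(\log n)^m$. Hence $\mu_n(\|\varphi\|=1)\to1$ along even $n$.
\end{proof}

\section{A power law for product predicate logic}\label{s:product}

Product logic is given by the algebra $\langle[0,1],\min,\max,\cdot,\to,0,1\rangle$, where $a\to b$ is $1$ if $a\le b$ and $b/a$ otherwise. We consider it without identity, and we give the atoms independent uniform values in $[0,1]$.

\begin{Exm}
The value of $\forall x\,P(x)\to\forall x\,Q(x)$ converges in distribution to $\min(1,Y/X)$, where $X$ and $Y$ are independent standard exponential variables. So the ordinary zero-one law fails for product logic and all its expansions, including the one asked about in~\cite[\S7]{bcn}. With the G\"odel implication, the same sentence has value $1$ with probability $1/2$ and is of order $1/n$ otherwise. So the next theorem has no analogue for G\"odel logic.
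\end{Exm}

\begin{Thm}\label{power}
For every sentence $\varphi$ of product logic, either $\mu_n(\|\varphi\|=0)=1$ for all $n$, or there is a real number $\alpha(\varphi)\ge0$ such that
\[
\lim_n\mu_n\bigl(n^{-\alpha(\varphi)-\eps}\le\|\varphi\|\le n^{-\alpha(\varphi)+\eps}\bigr)=1\quad\text{for every }\eps>0 .
\]
\end{Thm}

We call $\alpha(\varphi)$ the \emph{almost sure exponent} of $\varphi$. It is convenient to work with logarithms. The \emph{weight} of an atom with value $v>0$ is $-\log_nv$. \emph{Weight terms} are built from $0$ and atomic formulas, which now denote weights, by $+$, $-$, $\min$, $\max$, $\sup_x$ and $\inf_x$. We write $t^+$ for $\max(t,0)$. Since the operations are continuous and monotone or antitone in each argument, every weight term has a prenex form with the same numbers of quantifiers and of occurrences of atoms.

\begin{proof}
With probability $1$ all atoms have positive values. On finite models with this property, every formula is equivalent either to $0$ or to a formula without the constant $0$, and formulas of the second kind take only positive values. This is immediate by induction, using $0\to a=1$, and $a\to0=0$ for $a>0$.

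If $\varphi$ does not contain $0$, then $-\log_n\|\varphi\|$ is the value of a weight term $\varphi^*$. To obtain it, put $(\psi\to\chi)^*=(\chi^*-\psi^*)^+$ and replace $1,\cdot,\wedge,\vee,\forall,\exists$ by $0,+,\max,\min,\sup,\inf$, respectively. So it suffices to show that every closed weight term $t$ converges in probability to a constant $\alpha(t)$.

A weight exceeds $s\ge0$ with probability $n^{-s}$. Hence, with probability tending to $1$, all weights are at most $r+1$, where $r$ is the largest arity. On this event all subterms of $t$ take values in a fixed interval $[-K,K]$ with $K>r+1$. Truncate the weights and the operations to this interval. We obtain a compact lattice algebra and distributions with rate $I(s)=s$ on $[0,K]$ and $I(s)=\infty$ for $s<0$. The only critical number is $0$, so Theorem~\ref{main} applies.
\end{proof}

\begin{Rmk}\label{back}
Conversely, for every weight term $t$ we can compute a formula $\varphi$ with $\varphi^*=t^+$. Put $t$ in prenex form, write its quantifier-free part as a maximum of minima of integer linear forms, and move the positive part inside. Each form is a difference of two sums of atoms, so its positive part is the translation of an implication between two products. Therefore the almost sure exponents are exactly the non-negative numbers $\alpha(t)$.
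\end{Rmk}

\section{The set of almost sure exponents}\label{s:values}

Simple sentences have rational exponents. For instance, $\forall x\forall y\,(R(x,y)\vee S(x,y)\vee T(x,y))$ has exponent $2/3$. To describe all exponents, let $\USO$ be classical second-order logic in which the second-order variables range over sets and unary functions.

\begin{Def}
A number $\alpha\in[0,1]$ is a \emph{$\USO$-real} if there are a positive integer $c$ and a $\USO$-sentence $\Phi$, whose vocabulary is one unary predicate $P$, with the following property. In a finite structure with $N$ elements, $m$ of which are in $P$, the sentence $\Phi$ is true if $m\le\alpha N-c$ and false if $m>\alpha N$.
\end{Def}

\begin{Thm}\label{values}
A real number $\alpha\ge0$ is the almost sure exponent of a sentence of product logic if and only if its fractional part is a $\USO$-real.
\end{Thm}

Quantification over unary functions is closely related to linear time on random access machines~\cite{go}. We need only the following standard coding facts about $\USO$ on a domain of size $N$. A formula can guess a successor relation and define the corresponding order with set quantifiers, so the domain may be identified with $[N]$. Bijections between intervals define addition. Multiplication is defined by guessing a sequence of multiples. For fixed $k$, numbers below $N^k$ are coded by $k$-tuples, on which arithmetic is then first-order definable (see~\cite[Ch.~1]{imm}). A sequence of at most $kN$ such numbers is coded by $k^2$ unary functions. So $\USO$ can quantify over these sequences, and it can add up their entries by guessing the partial sums. Finitely many small values of $N$ can always be treated separately.

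\begin{Cor}
Every non-negative real that can be approximated within $2^{-k}$ in time polynomial in $k$ is an almost sure exponent. In particular, there are sentences of product logic with values $n^{-\sqrt2+o(1)}$, $n^{-e+o(1)}$ and $n^{-\pi+o(1)}$.
\end{Cor}

\begin{proof}
Let $\alpha$ be the fractional part. Given $N$ in binary, a Turing machine computes an integer $m_0\in[\alpha N-3,\alpha N]$ in time $(\log N)^{O(1)}$. For large $N$ the table of this computation has fewer than $N$ entries. A $\USO$-sentence can guess the table, verify it, and check that $m\le m_0$.
\end{proof}

In the rest of this section, $\M$ is a limit model for the rate used in the proof of Theorem~\ref{power}, with $K$ large enough for the terms under discussion. The cost of an atom is now its weight $w(e)$. By admissibility all weights lie in $[0,r]$, so truncation plays no role, and $\alpha(t)$ is the value of $t$ in $\M$.

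\subsection{A finite game for the exponent}

Let $t=Q_1x_1\ldots Q_qx_q\,t_0$ be a closed weight term in prenex form, with $\ell$ occurrences of atoms. Fix $N\ge1$ and put $h=1/N$. Two players build finite models $\emptyset=B_0\subseteq B_1\subseteq\cdots\subseteq B_q$ whose weights are non-negative multiples of $h$. Round $i$ is played by the maximizer if $Q_i=\sup$ and by the minimizer otherwise. The player chooses $B_i$ and an element $a_i\in B_i$, subject to two rules:
\begin{itemize}
\item $B_{i-1}$ is closed in $B_i$;
\item there are at most $rN+1$ new elements and at most $N$ new atoms of non-zero weight.
\end{itemize}
The payoff is the value of $t_0(a_1,\ldots,a_q)$ in $B_q$. All the $B_i$ are admissible, so their weights are at most $r$ and the game is finite up to isomorphism. Let $v_N(t)$ be its minimax value.

\begin{Lem}\label{game}
$|\alpha(t)-v_N(t)|\le2q\ell/N$.
\end{Lem}

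\begin{proof}
Define $\delta_\eps$ like $\delta$, with each weight $w$ replaced by $(w-\eps)^+$. Call a finite set $X\subseteq M$ \emph{$\eps$-closed} if $\delta_\eps(Y/X)\ge0$ for all finite $Y\subseteq M\setminus X$. An \emph{$\eps$-match} of a finite model $B$ is an injection of $B$ onto an $\eps$-closed subset of $M$ that changes each weight by at most $\eps$. The empty map is a $0$-match, and an $\eps$-match remains one when $\eps$ is increased. Suppose that the current position $B$ has an $\eps$-match, and identify the domain of $B$ with its image $X$.

\smallskip\noindent\textbf{Claim 1.} For every legal move $B'$, the match extends to an $\eps$-match of $B'$.

Choose a countable closed set $X^*\supseteq X$ in $\M$. Form a model $C$ by adding to $X^*$ the new elements of $B'$. The atoms over $X^*$ keep their weights from $\M$, the new atoms of $B'$ keep theirs, and all other atoms get weight $0$. Then $X^*$ is closed in $C$. By Lemma~\ref{ext} we may regard $C$ as a closed subset of $\M$. Let $X'\subseteq C$ be the domain of $B'$. Split any finite $Y\subseteq M\setminus X'$ into $Y_1=Y\cap X^*$ and $Y_2=Y\setminus C$. Then
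\[
\delta_\eps(Y/X')=\delta_\eps(Y_1/X')+\delta_\eps(Y_2/X'\cup Y_1)\ge\delta_\eps(Y_1/X)+\delta(Y_2/C)\ge0,
\]
which proves the claim.

\smallskip\noindent\textbf{Claim 2.} For every $b\in M$ there are a legal move $B'$ and an $(\eps+2h)$-match of $B'$ that extends the given match and has $b$ in its image.

Consider the infimum of $\delta_{\eps+h}$ over the finite supersets of $X\cup\{b\}$, which is non-negative. Choose such a superset $X'$ that is within $h$ of the infimum and satisfies $\delta_{\eps+h}(X')\le\delta_{\eps+h}(X\cup\{b\})$. Put $Y=X'\setminus X$, so that $\delta_{\eps+h}(Y/X)\le1$. Call an atom \emph{heavy} if it is over $X'$, is not over $X$, and has weight above $\eps+h$. We may assume that every element of $Y\setminus\{b\}$ occurs in a heavy atom, since deleting one that does not would decrease $\delta_{\eps+h}$. Each heavy atom contributes $h$ to the difference
\[
\delta_{\eps+h}(Y/X)-\delta_\eps(Y/X)\le1,
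\]
and the other contributions are non-negative. So there are at most $N$ heavy atoms, and $|Y|\le rN+1$.

Extend $B$ to a model $B'$ on $X'$ as follows: a new atom of weight $w$ in $\M$ receives the weight $(w-\eps-h)^+$, rounded down to a multiple of $h$. This number vanishes unless the atom is heavy, and it differs from $w$ by at most $\eps+2h$. It is also at most $(w-\eps)^+$, so $B$ is closed in $B'$ because $X$ is $\eps$-closed. Hence the move is legal.

Finally, let $Z\subseteq M\setminus X'$ be finite. The choice of $X'$ gives $\delta_{\eps+h}(Z/X')\ge-h$. If some atom counted here has weight above $\eps+2h$, then $\delta_{\eps+2h}(Z/X')\ge\delta_{\eps+h}(Z/X')+h\ge0$. Otherwise $\delta_{\eps+2h}(Z/X')=|Z|$. So $X'$ is $(\eps+2h)$-closed, and the claim is proved.

\smallskip
Now suppose that a position after $i$ rounds has a $2ih$-match $f$. We assert that its minimax value is within $2q\ell h$ of the value of $Q_{i+1}x_{i+1}\ldots Q_qx_q\,t_0$ at $(fa_1,\ldots,fa_i)$ in $\M$. For $i=q$ this holds because changing each weight by at most $2qh$ changes $t_0$ by at most $2q\ell h$. The two claims give the two inequalities needed to pass from $i+1$ to $i$. The case $i=0$ is the lemma.
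\end{proof}

\subsection{Coding second-order logic by weights}

We now use the vocabulary consisting of a unary $G$, binary $E$ and $L$, and a ternary $F$. Lemmas~\ref{finext} and~\ref{ext} give two ways of finding elements of $\M$.
\begin{enumerate}
\item[(a)] Let $X\subseteq M$ be finite. Any assignment of weights with sum at most $1$ to the atoms over $X\cup\{z\}$ that contain $z$ is realized by some $z\in M\setminus X$.
\item[(b)] Every finite admissible model has a closed copy in $\M$.
\end{enumerate}
By (a) and admissibility, $G$ takes exactly the values in $[0,1]$. So the constant $1$ is the term $\sup_vG(v)$. Also by (a), the term
\[
\nu(y,y')=\min\bigl(1,\ \sup_z|F(z,y,y)-F(z,y',y')|\bigr)
\]
is $0$ if $y=y'$ and $1$ otherwise.

Let $g$ abbreviate $G(v)$, and assume for now that $g>0$. We shall represent truth by values $\ge g$ and falsity by values $\le0$. Put $\gap(s)=\max(g-s,s-2g)$. Then $\gap(s)>0$ means $s\notin[g,2g]$, and $\gap(s)\ge g$ means $s\notin(0,3g)$. Define
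\[
\ex(y)=E(x,y)+L(x,y)-1,\qquad \Dom=\inf_y\gap(\ex(y)).
\]
Here and below, the free variables $v$ and $x$ are not displayed.

Suppose that $\Dom>0$, and let $D=\{y:\ex(y)>2g\}$. Then $\ex(y)<g$ outside $D$. Admissibility gives $x\notin D$, and $0\le\delta(\{x\}\cup Y)\le1-2g|Y|$ for finite $Y\subseteq D$. Hence
\begin{equation}\label{size}
|D|\le1/(2g).
\end{equation}
For a term $s$ we abbreviate
\[
\inf_{y,y'\in D}s\ :=\ \inf_y\inf_{y'}\max\bigl(2g-\ex(y),\,2g-\ex(y'),\,s\bigr).
\]
If this term is positive, then $s>0$ on $D^2$. If $s\ge g$ on $D^2$, then this term is at least $g$. Put
\[
\Rel(z)=\inf_{y,y'\in D}\gap(2F(z,y,y')).
\]
When $\Rel(z)>0$, we say that $z$ \emph{codes} the relation $\{(y,y')\in D^2:F(z,y,y')>g\}$. Every relation on $D$ with at most $|D|$ pairs has a code $z$ with $\Rel(z)\ge g$. Indeed, give $F(z,y,y')$ the weight $3g/2$ on its pairs, and give all other new atoms weight $0$. The total is at most $3/4$ by \eqref{size}, so (a) applies.

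We write $\USO$-formulas with binary relation variables, representing functions by their graphs and sets by partial identity maps. Every second-order quantifier then has the form $\exists Z\,(\mathrm{Fun}(Z)\wedge\cdots)$, where $\mathrm{Fun}(Z)$ is the first-order statement that $Z$ is a partial function. Associate a variable $z$ with each $Z$, and translate formulas of the empty vocabulary into weight terms:
\begin{align*}
[y=y']&=g-\nu(y,y'), & [Z(y,y')]&=2F(z,y,y')-g,\\
[\neg\Psi]&=g-[\Psi], & [\Psi\wedge\Psi']&=\min([\Psi],[\Psi']),\\
[\exists y\,\Psi]&=\sup_y\min(\ex(y)-g,[\Psi]), & [\exists Z\,\Psi]&=\sup_z\min(\Rel(z),[\Psi]).
\end{align*}

\begin{Lem}\label{trans}
Suppose that $g>0$ and $\Dom>0$. Assign elements of $D$ to the free individual variables of $\Psi$, and codes to its free relation variables. If $\Psi$ is true in $D$ under this assignment, then $[\Psi]\ge g$. Otherwise $[\Psi]\le0$.
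\end{Lem}

\begin{proof}
We use induction. The atomic cases follow from $g\le1$ and the definition of a code, and the connectives are immediate. For $\exists y$, note that $\ex(y)-g$ exceeds $g$ on $D$ and is negative elsewhere. If $\exists Z\,\Psi$ is true, then a witness has at most $|D|$ pairs, so it has a code with $\Rel(z)\ge g$. If it is false, then for each $z$ either $\Rel(z)\le0$, or $z$ codes a relation that falsifies $\Psi$.
\end{proof}

\begin{Lem}\label{star}
For every $N\ge1$ there are $v,x\in M$ such that $g=1/(3N)$, $\Dom\ge g$, and $D$ consists of $N$ elements $y_1,\ldots,y_N$ with $L(x,y_i)=i/N$.
\end{Lem}

\begin{proof}
Choose $v$ with $G(v)=1/(3N)$. On $\{x,y_1,\ldots,y_N\}$ put $L(x,y_i)=i/N$ and $E(x,y_i)=1-(i-1)/N$, and let all other weights be $0$. A subset consisting of $x$ and $k$ other points has predimension $1-k/N$, so this model is admissible. Take a closed copy of it in $\M$. Then $\ex(y_i)=3g$ and $\ex(x)=-1$, and closedness gives $\ex(y)\le0$ for every other $y$.
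\end{proof}

\begin{proof}[Proof of Theorem~\ref{values}]
The numbers $\alpha(t)$ form an additive group containing $1$. By Remark~\ref{back}, it suffices to show that those in $[0,1]$ are exactly the $\USO$-reals.

Suppose that $\alpha=\alpha(t)\in[0,1]$, and consider the game for $t$ with parameter $N$. Number the elements consecutively as they are added. A move is described by the number of new elements, the chosen element, and a list of at most $N$ distinct new atoms with their weights multiplied by $N$. This is a sequence of $O(N)$ integers of size $O(N)$. The closedness rule says that, for every set $Y$ of new elements, the listed integer weights of the atoms over $B_{i-1}\cup Y$ add up to at most $N|Y|$. The payoff is found by looking up $\ell$ atoms in the lists. By the coding facts above, all of this is expressible in $\USO$ on a domain of size $N$. As the number of rounds is fixed, there is a $\USO$-sentence saying that
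\[
v_N(t)\ge(m+2q\ell)/N,\qquad\text{where }m=|P|.
\]
By Lemma~\ref{game}, it is true if $m\le\alpha N-4q\ell$ and false if $m>\alpha N$.

Conversely, let $\Phi$ and $c$ witness that $\alpha$ is a $\USO$-real. Let $\Psi(Z,y)$ say that $Z$ is the successor relation of a linear order of the domain, and that $\Phi$ holds when $P$ is the initial segment ending at $y$. For $b\in\{0,1\}$, let $\Delta_b(Z,y,y')$ say that the positions $i,i'\in[N]$ of $y,y'$ in this order satisfy $i'=2i-bN$, where $N$ is the size of the domain. Define
\[
\Lab(z)=\min_{b\in\{0,1\}}\ \inf_{y,y'\in D}\max\bigl(g-[\Delta_b],\ g-|L(x,y')-2L(x,y)+b|\bigr)
\]
and, for $u\in[0,1]$,
\[
H(u)=\sup_{v,x,z,y}\min\bigl(g,\ \Dom,\ \Rel(z),\ \ex(y)-g,\ [\Psi],\ \Lab(z),\ L(x,y)-g-u\bigr).
\]
We claim that
\begin{equation}\label{H}
H(u)\le0\ \text{ if }u\ge\alpha,\qquad H(u)\ge\frac{\alpha-u}{3c+9}\ \text{ if }u<\alpha .
\end{equation}

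Suppose that $H(u)>0$, and choose $v,x,z,y$ making all seven entries positive. By Lemma~\ref{trans}, $z$ codes the successor relation of an enumeration $y_1,\ldots,y_N$ of $D$, and $y=y_m$ with $m\le\alpha N$. Put $\eta_i=L(x,y_i)-i/N$. For each $i\in[N]$ there is $b\in\{0,1\}$ with $i'=2i-bN\in[N]$. Since $\Lab(z)>0$, we get
\[
|\eta_{i'}-2\eta_i|=|L(x,y_{i'})-2L(x,y_i)+b|<g .
\]
Taking $i$ with $|\eta_i|$ maximal shows that all $|\eta_i|$ are less than $g$. Hence $u<L(x,y_m)-g<m/N\le\alpha$. This proves the first half of \eqref{H}.

Now let $\beta=\alpha-u>0$. Put $N=\lceil(c+2)/\beta\rceil\le(c+3)/\beta$ and $m=\lfloor\alpha N\rfloor-c$, so that $m\in[N]$. Take $v$ and $x$ from Lemma~\ref{star}. Let $z$ code the successor relation of $y_1,\ldots,y_N$ with $\Rel(z)\ge g$, and let $y=y_m$. Then $\Psi$ is true, and $L(x,y_{i'})-2L(x,y_i)+b=0$ whenever $i'=2i-bN$. By Lemma~\ref{trans}, the first six entries in $H(u)$ are at least $g=1/(3N)$. So is the last one, since
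\[
\frac mN-g-u\ \ge\ \beta-\frac{c+1}N-g\ \ge\ \frac1N-g\ =\ 2g .
\]
Thus $H(u)\ge1/(3N)\ge\beta/(3c+9)$, which completes the proof of \eqref{H}.

By \eqref{H}, the function $u+(3c+9)H(u)^+$ is at least $\alpha$ on $[0,1]$ and equals $\alpha$ at $u=\alpha$. Since $G$ takes exactly the values in $[0,1]$, the closed weight term
\[
\inf_{v'}\bigl(G(v')+(3c+9)\,H(G(v'))^+\bigr)
\]
has value $\alpha$ in $\M$.
\end{proof}

\begin{Rmk}
Consider \L ukasiewicz logic with the density proportional to $n^{-t}$ on $[0,1]$ (Example~\ref{ex:tilt}). Here the cost of an atom is its truth-value. The proofs above apply with all weights restricted to $[0,1]$, since the coding uses no larger weight. \L ukasiewicz sentences are weight terms, and by McNaughton's theorem a closed prenex weight term truncated to $[0,1]$ is a \L ukasiewicz sentence. So for this distribution the almost sure \emph{truth-values} of \L ukasiewicz logic are exactly the $\USO$-reals.
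\end{Rmk}

\subsection{Complexity of almost sure exponents}

Grandjean~\cite{grand} proved that the classical almost sure theory is PSPACE-complete, and this was extended to finitely valued logics in~\cite{bcn}. For product logic the same bound holds for approximation, but not for exact evaluation.

\begin{Thm}\label{complexity}
For sentences $\varphi$ of product logic without the constant $0$, the following hold.
\begin{enumerate}
\item Given $\varphi$, and $k$ in unary, a rational number within $1/k$ of $\alpha(\varphi)$ can be computed in polynomial space.
\item Distinguishing $\alpha(\varphi)=0$ from $\alpha(\varphi)=1$ is PSPACE-hard.
\item The set of sentences with $\alpha(\varphi)>0$ is $\Sigma^0_1$-complete.
\end{enumerate}
\end{Thm}

\begin{proof}
For (1), apply Lemma~\ref{game} to a prenex form of $\varphi^*$ with $N=2q\ell k+1$. Positions have descriptions of polynomial length, and closedness is checked by running through the subsets of the new elements. So a depth-first search evaluates the game in polynomial space.

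For (2), translate a classical sentence of pure identity by replacing $y=y'$ with $(1-\nu(y,y'))^+$, negation with $s\mapsto(1-s)^+$, conjunction with $\min$, and $\exists$ with $\sup$. Since $|s-s'|=\max((s-s')^+,(s'-s)^+)$, the result is $\varphi^*$ for a sentence $\varphi$ of linear size. Its exponent is $1$ if the original sentence holds in the infinite set $M$, and $0$ otherwise. The theory of an infinite set is PSPACE-hard~\cite{stock}.

In (3), the set is recursively enumerable by (1). Finite satisfiability of first-order sentences with two unary function symbols is $\Sigma^0_1$-complete, by Trakhtenbrot's theorem (see~\cite{bgg}). Given such a sentence, let $\Psi$ be the $\USO$-sentence saying that the domain is non-empty and carries a model of it. By Lemmas~\ref{trans} and~\ref{star} and by \eqref{size}, the term $\sup_{v,x}\min(g,\Dom,[\Psi])$ is positive in $\M$ if and only if the given sentence has a finite model. Remark~\ref{back} turns this term into a sentence of product logic.
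\end{proof}

\section{Final remarks}\label{s:final}

Under the uniform measure, the three basic continuous t-norms behave in three different ways. \L ukasiewicz logic has a law of Fagin's kind~\cite{bcn}. Product logic has a law on the logarithmic scale, governed by a predimension as in the theory of Shelah and Spencer. G\"odel logic has a zero-one law on neither scale.

The following questions remain open here.
\begin{enumerate}
\item Our coding uses a ternary predicate. Which exponents occur for a single binary predicate?
\item Does Theorem~\ref{power} extend to the summation and averaging quantifiers of~\cite{bz}, and does the set of exponents change?
\item How large can the factor $n^{o(1)}$ in Theorem~\ref{power} be?
\item For a resonant rate, which individual sequences of distributions obey the zero-one law?
\end{enumerate}

\end{document}
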